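\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Counting singular points of quartics]{Singular points of normal quartic surfaces, counted from a plane section (char=2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that a normal quartic surface in characteristic $2$ has at most $14$ singular points, all of them nodes if there are $14$, and at most $12$ if one of them is uniplanar. This contains Catanese's theorem giving the bound $16$, as well as the sharp bound of Catanese and Sch\"utt. The proof consists in bounding the total Tjurina number by means of one smooth plane section. It also yields the form of the equation of every quartic with $14$ singular points, and the sharp bound in every even degree.
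\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How many singular points can a normal surface of degree $d$ in $\PP^3_K$ have, $K$ being an algebraically closed field? Call the maximum $\mu(d)$. In characteristic $\neq 2$ the classical answer for quartics is $\mu(4)=16$, attained by the Kummer surfaces. From now on $K$ has characteristic $2$.

\medskip

The main theorem of Catanese's paper \cite{cat} states that a quartic surface $X\subset\PP^3_K$ with finite singular locus satisfies $|\Sing(X)|\leq 16$, with two complements:
\begin{itemize}
\item[(a)] if $|\Sing(X)|=16$, the singularities are nodes, apart from a possible $A_2$-point when the Gauss image is a plane, and the minimal resolution is a K3 surface of Picard number $\geq 17$;
\item[(b)] if $X$ has a uniplanar double point, then $|\Sing(X)|\leq 14$, and in case of equality the other singularities are nodes and the Gauss image is a plane.
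\end{itemize}
His proof rests on the degree formula for the Gauss map. It requires separate discussions of triple points, of inseparable projections from a double point (one for each type of tangent cone), and of surfaces with plane Gauss image.

Catanese and Sch\"utt \cite{cs2} then proved that $\mu(4)=14$, and that a quartic with $14$ singular points has only nodes and a supersingular minimal resolution. They combine the Gauss map with the theory of elliptic and quasi-elliptic fibrations on K3 surfaces, including wild ramification. In \cite{cs3} they obtain the bound $12$ when the resolution is not a supersingular K3 surface.

\medskip

The purpose of this note is to prove the theorem of \cite{cat}, in a stronger form which includes the bound $14$, using only Euler's identity and the theorems of Bertini and B\'ezout. We count each singular point $P$ with its Tjurina number $\tau_P$, and show:
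\begin{enumerate}
\item $\tau_P\geq 2$ always, and $\tau_P\geq 6$ if $P$ is uniplanar (Lemma \ref{local});
\item the vertex of the cone over a smooth plane quartic has Tjurina number at most $28$ (Lemma \ref{plane});
\item $\sum_P\tau_P$ is at most the Tjurina number of the cone over a smooth plane section of $X$ (Proposition \ref{global}).
\end{enumerate}
Hence there are at most $14$ singular points, and at most $12$ if one is uniplanar (Theorem \ref{main}). In particular the two inequalities of \cite{cat} hold, and the cases of equality described in (a) and (b) never occur.

The argument also shows that a quartic with $14$ singular points is nodal and that, in suitable coordinates, one variable enters its equation only through its square. This answers a question raised in \cite[Introduction and \S 2.4]{cat}. In the last section we observe that the same proof determines $\mu(d)$ for all even $d$. The results of \cite{cs2}, \cite{cs3} on supersingularity are neither used nor reproved here.

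\medskip

The ingredients have the following precedents. The value $\tau_P=2$ for a node in characteristic $2$ is well known, see \cite{artin} and \cite[\S 3]{cs2}, and sums of Tjurina numbers in this characteristic are used by Schr\"oer \cite{schroeer} for the K3-like coverings of Enriques surfaces. In characteristic $0$, comparison with a cone gives the classical bound $(d-1)^3$ for the total Tjurina number, refined by du Plessis and Wall \cite{dpw}. Finally, the number $28=4\cdot 7$ reflects the $7$ strange points of a plane quartic found in \cite[\S 2.1]{cat}, and our use of Euler's identity along a line in Lemma \ref{plane} is close to the count of these points in \cite[\S 3.1]{cs2}. What appears to be new is to combine these ideas so as to bound $|\Sing(X)|$.

\subsection{Notation and Preliminaries}

We put $R:=K[x_1,x_2,x_3]$ and $S:=R[z]$, and write $G_i:=\partial G/\partial x_i$, $G_z:=\partial G/\partial z$. The symbol $\dim$ always means dimension as a $K$-vector space.

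The polar form of a quadratic form $Q\in R$ is alternating, so it has rank $0$ or $2$. In the first case $Q$ is a square. In the second case, in suitable coordinates, $Q=Q'(x_1,x_2)+cx_3^2$, where $Q'$ has two distinct factors. Thus a linear change of coordinates turns $Q$ into one of
\begin{equation}\label{forms}
0,\qquad x_1^2,\qquad x_1x_2,\qquad x_1x_2+x_3^2 .
\end{equation}
If $Q$ is the quadratic part of the equation of a surface at a singular point, these cases correspond respectively to a point of multiplicity $\geq 3$, a uniplanar double point, a biplanar double point, and a node.

We use three textbook facts, valid in every characteristic (see \cite[I.7, II.8.18, II.8.18.1, II.8.21A]{hartshorne}).
\begin{itemize}
\item {\bf (Bertini)} A general hyperplane section of a projective variety with finitely many singular points is smooth.
\item {\bf (B\'ezout)} Three forms in $R$ of positive degrees $a,b,c$ without common zeros in $\PP^2$ are a regular sequence in any order, and the quotient of $R$ by them has dimension $abc$. If they have a common zero, the quotient has infinite dimension.
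\item {\bf (Hilbert)} If a homogeneous ideal $I\subset S$ defines a finite subscheme of $\PP^3$ of length $\ell$, then $\dim (S/I)_n=\ell$ for $n\gg0$.
\end{itemize}

\section{Tjurina numbers in characteristic 2}

\subsection{The contribution of a singular point}

Let the origin $P$ be an isolated singular point of an affine surface $\{f(x_1,x_2,x_3)=0\}$, and let $(\hol,\mm)$ be the local ring of affine $3$-space at $P$. The Tjurina number of $P$ is the length of the singular scheme at $P$, that is,
$$\tau_P:=\dim \hol/T,\qquad T:=(f,f_1,f_2,f_3).$$

\begin{lemma}\label{local}
We have $\tau_P\geq 2$. If $P$ is a uniplanar double point or has multiplicity $\geq 3$, then $\tau_P\geq 6$.
\end{lemma}

\begin{proof}
Take the quadratic part of $f$ to be one of the forms \eqref{forms}. In all four cases $T\subset (x_1,x_2,x_3^2)$, and this ideal has colength $2$.

In the first two cases the four generators of $T$ lie in $\mm^2$. The image of $T$ in the $10$-dimensional algebra $\hol/\mm^3$ is then their linear span, so that $\tau_P\geq 10-4$.
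\end{proof}

\subsection{The cone over a smooth plane quartic}

\begin{lemma}\label{plane}
If $B\in R$ defines a smooth plane quartic curve $C$, then
$$\dim R/(B,B_1,B_2,B_3)\leq 28 .$$
\end{lemma}

\begin{proof}
The ideal does not depend on the choice of linear coordinates. So we may assume that the line $\{x_3=0\}$ is transversal to $C$ and that the point $\{x_1=x_3=0\}$ is not on $C$. As the degree is even, Euler's identity reads
\begin{equation}\label{eulerB}
x_3B_3=x_1B_1+x_2B_2 .
\end{equation}

At a point of $C$ where $B_1=B_2=0$ the tangent line would be $\{x_3=0\}$, so there is no such point. By B\'ezout, $A:=R/(B,B_1,B_2)$ has dimension $4\cdot3\cdot3=36$. We have to show that its ideal $B_3A$ has dimension at least $8$.

Setting $x_3=0$ in \eqref{eulerB} we see that $B_2\equiv x_1q \pmod{x_3}$ for a quadratic form $q$. We claim that, for $g\in R$,
\begin{equation}\label{ann}
gB_3\in(B,B_1,B_2)\ \Longrightarrow\ g\in(B,x_3,q).
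\end{equation}
Indeed, let $gB_3\equiv aB_1$ modulo $(B,B_2)$. Multiplying by $x_3$ and using \eqref{eulerB} we get $(x_1g+x_3a)B_1\in(B,B_2)$. Since $B,B_2,B_1$ is a regular sequence,
$$x_1g+x_3a\in (B,B_2)\subset(B,x_3,x_1q).$$
Hence $x_1(g+hq)\in(B,x_3)$ for some $h\in R$. Since $B,x_3,x_1$ is also a regular sequence, $g+hq\in(B,x_3)$, which proves \eqref{ann}.

By \eqref{ann} and B\'ezout, $\dim B_3A\geq\dim R/(B,x_3,q)\geq 4\cdot1\cdot2=8$.
\end{proof}

\section{The inequality provided by a plane section}

Let $X=\{F(x_1,x_2,x_3,z)=0\}\subset\PP^3$ be a quartic surface with finite singular locus, and set
$$\tau(X):=\sum_{P\in\Sing(X)}\tau_P .$$
By Bertini we can choose coordinates such that $B(x):=F(x,0)$ defines a smooth plane curve. Euler's identity for $F$ is
\begin{equation}\label{eulerF}
zF_z=x_1F_1+x_2F_2+x_3F_3 .
\end{equation}

\begin{prop}\label{global}
We have $\tau(X)\leq 28$. If $\tau(X)=28$ then, in any coordinates as above, there are constants $c_i\in K$ such that
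\begin{equation}\label{relation}
F_z=c_1F_1+c_2F_2+c_3F_3 .
\end{equation}
\end{prop}

\begin{proof}
Let $I:=(F,F_1,F_2,F_3)\subset S$ and $M:=S/I$, so that
$$M/zM=R/(B,B_1,B_2,B_3).$$
Since the curve $\{B=0\}$ is smooth, $I$ has no zeros on the plane $\{z=0\}$, and in particular $X$ has no singular points there. In the chart $z=1$ the ideal $I$ becomes $(f,f_1,f_2,f_3)$, where $f(x):=F(x,1)$. Thus $I$ defines a finite scheme of length $\tau(X)$, and $\dim M_n=\tau(X)$ for $n\gg0$.

Let $N\subset M$ be the kernel of multiplication by $z$. The exact sequences
$$0\to N_{n-1}\to M_{n-1}\xrightarrow{\ z\ }M_n\to (M/zM)_n\to 0$$
give $\dim M_n-\dim M_{n-1}=\dim(M/zM)_n-\dim N_{n-1}$. Summing over $n\geq 0$ and applying Lemma \ref{plane}, we obtain
$$\tau(X)+\dim N=\dim M/zM\leq 28 .$$

If $\tau(X)=28$, then $N=0$. As $zF_z\in I$ by \eqref{eulerF}, it follows that $F_z\in I$. But the degree $3$ part of $I$ is spanned by $F_1,F_2,F_3$.
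\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K$ be an algebraically closed field of characteristic $2$, and let $X\subset\PP^3_K$ be a quartic surface with finitely many singular points.
\begin{enumerate}
\item $|\Sing(X)|\leq 14$.
\item If $X$ has a uniplanar double point, then $|\Sing(X)|\leq 12$.
\item If $|\Sing(X)|=14$, then all the singular points are nodes, and in suitable coordinates
\begin{equation}\label{even}
X=\{\lambda z^4+z^2Q(x)+B(x)=0\},
\end{equation}
where $\lambda\in K$ and $Q,B\in R$ are forms of degrees $2$ and $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be the number of uniplanar double points. Lemma \ref{local} and Proposition \ref{global} give
$$2\,|\Sing(X)|+4u\leq\tau(X)\leq 28 .$$
This proves (1) and (2), and with them the whole main theorem of \cite{cat}.

\medskip

Suppose now that $|\Sing(X)|=14$. Then $\tau(X)=28$, and $\tau_P=2$ for each singular point $P$. By \eqref{relation} the polynomial $F(x_1+c_1z,x_2+c_2z,x_3+c_3z,z)$ has derivative zero with respect to $z$, so it has the form \eqref{even}.

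In view of Lemma \ref{local}, it remains to exclude a biplanar double point $P$. Keeping the plane $\{z=0\}$, choose coordinates such that $P=(0,0,0,1)$ and $f:=F(x,1)\equiv x_1x_2 \pmod{\mm^3}$. In these coordinates \eqref{eulerF} and \eqref{relation} yield
$$(x_1+c_1)f_1+(x_2+c_2)f_2+(x_3+c_3)f_3=0 .$$
The linear part of this identity is $c_1x_2+c_2x_1=0$, so $c_1=c_2=0$. Setting $x_1=x_2=0$ we then find $f_3(0,0,x_3)\equiv 0$. As $f_3\in\mm^2$, this means that $f_3\in(x_1,x_2)\,\mm$.

Since $f_1\equiv x_2$ and $f_2\equiv x_1$ modulo $\mm^2$, the ring $\hol/(f_1,f_2)$ is a discrete valuation ring in which $x_1,x_2$ have order $\geq2$. In this ring both $f$ and $f_3$ have therefore order $\geq 3$. Hence $\tau_P\geq3$, a contradiction.
\end{proof}

\begin{rem}
Catanese and Sch\"utt show in \cite[\S 3]{cs2} that the quartics which can be put in the form \eqref{even} make up an irreducible family of dimension $24$, whose general member has $14$ nodes. They deduce that this family gives one component of the variety of quartics with $14$ nodes. By Theorem \ref{main}(3) there is no other component, so this variety is irreducible.
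\end{rem}

\section{Surfaces of even degree}

The only property of the number $4$ which mattered above is its parity. For $d=4$ the example in the following proof is the one due to Sch\"utt \cite[\S 2.3]{cat}. The critical points of the Klein form of degree $d$ are computed in \cite[\S 3.1]{cs2}, and we repeat the short calculation.

\begin{theorem}
In characteristic $2$, for every even $d\geq4$,
$$\mu(d)=\frac{d\,(d^2-3d+3)}{2}.$$
\end{theorem}

\begin{proof}
In the proof of Lemma \ref{plane} the algebra $A$ has now dimension $d(d-1)^2$, and $q$ has degree $d-2$. So the bound $28$ becomes
$$d(d-1)^2-d(d-2)=ds,\qquad s:=d^2-3d+3 .$$
The proof of Proposition \ref{global} gives $\tau(X)\leq ds$, and $\mu(d)\leq ds/2$ follows from Lemma \ref{local}.

For the opposite inequality let $t\in K$ be general, and consider
$$F:=z^d+z^2x_1^{d-2}+tx_1^d+B(x),\qquad B:=x_1^{d-1}x_2+x_2^{d-1}x_3+x_3^{d-1}x_1 .$$
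The point $(0,0,0,1)$ is not on $X=\{F=0\}$, and $\nabla F=(B_1,B_2,B_3,0)$, where
$$B_1=x_1^{d-2}x_2+x_3^{d-1},\quad B_2=x_2^{d-2}x_3+x_1^{d-1},\quad B_3=x_3^{d-2}x_1+x_2^{d-1}.$$
If one coordinate $x_i$ vanishes at a common zero of these forms, then all three do. So we may put $x_1=1$ and $x_2=\e\neq0$. Then $B_2=0$ gives $x_3=\e^{2-d}$, the equation $B_1=0$ becomes $\e^s=1$, and $B_3=0$ follows from \eqref{eulerB}. Since $s$ is odd, we find exactly $s$ points of $\PP^2$.

At the point $(1,\e,\e^{2-d})$ the form $B$ takes the value $\e$. The singular points of $X$ above it are therefore given by
$$z^{d/2}+z=\sqrt{t+\e}.$$
The derivative of the left hand side is a nonzero polynomial, so for general $t$ each of these $s$ equations has $d/2$ distinct roots. Thus $X$ has exactly $ds/2$ singular points.
\end{proof}

\end{document}
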